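\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hone}{\mathbb H^1}
\newcommand{\Lop}{\mathcal L}
\newcommand{\Hop}{\mathcal H}
\newcommand{\EE}{\mathbb E}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title[Non-uniqueness for equations structured on two vector fields]{Non-uniqueness for non-divergence equations structured on two vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Krylov's uniqueness theorem for planar diffusions with measurable coefficients is false in the first Heisenberg group. More generally, for two pointwise independent vector fields, weak uniqueness holds for all uniformly positive definite Borel coefficients if and only if the fields are in involution. It follows that $\R$ and $\R^2$ are the only Carnot groups in which it holds. The method is to construct a periodic operator in the Heisenberg group at which homogenization expands distances between coefficients, and then to insert it at infinitely many scales.
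\end{abstract}
\maketitle

\section{Introduction}

This paper is about uniqueness for operators of the form
\begin{equation}\label{op}
\Lop_A=\sum_{i,j=1}^m a_{ij}(z)X_iX_j,\qquad z\in\R^n,
\end{equation}
where $X_1,\dots,X_m$ are smooth vector fields and the symmetric matrix $A=(a_{ij})$ is Borel, bounded and uniformly positive definite. One asks whether $\Lop_A$ determines a single diffusion, that is, whether its martingale problem has at most one solution from each point. This property is called weak uniqueness. Its analytic counterpart asks whether the solutions of a Dirichlet problem for smooth coefficients converging a.e.\ to $A$ have a limit independent of the approximation. Such limits are the good solutions of \cite{CEF}.

For the coordinate fields in $\R^m$ the answer depends on the dimension. Krylov \cite{Kr} proved weak uniqueness for $m=2$ and every ellipticity ratio, while Nadirashvili \cite{Na} found a counterexample for $m\ge3$; see also Safonov \cite{Sa}. Nadirashvili's example lifts to every Carnot group with at least three generators. Neither theorem applies to two fields that are not in involution, the basic case being the Heisenberg group $\Hone$. There the coefficient matrix is $2\times2$, as in Krylov's theorem, but the diffusion moves in three dimensions. Second derivative estimates are available when $A$ has vanishing mean oscillation \cite{BB} or satisfies a Cordes condition \cite{DM}. For general measurable $A$ the question has, to our knowledge, remained open.

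Our purpose is to answer it for $m=2$. Suppose that $X_1$, $X_2$ and $[X_1,X_2]$ are linearly independent at one point. We construct a matrix $A$, smooth outside a compact null set and with ellipticity ratio bounded by an absolute constant, such that two different strong Markov processes solve the martingale problem for $\Lop_A$; see Theorem \ref{main}. Thus Krylov's theorem holds for a field of planes exactly when that field is integrable (Theorem \ref{frob}), and it holds in no non-abelian Carnot group (Corollary \ref{carnot}). Good solutions of the Dirichlet problem in $\Hone$ also fail to be unique (Theorem \ref{dir}). We do not determine the smallest ellipticity ratio for which these examples exist.

The plan of building two sequences of smooth coefficients by repeated periodic homogenization comes from \cite{Na,Sa}. With only two fields one has to get around the identity $\int\det D^2u=0$ for compactly supported $u$, which underlies the planar theory. In $\Hone$ this identity acquires a vertical term \cite{GM,DM}. We use a theta function to exploit this defect: we find two periodic matrices whose homogenized matrices are farther apart than the matrices themselves are at any point. The gain is small, but it can be iterated, because every constant matrix can be normalized by an automorphism of $\Hone$. This normalization, possible because $2\times2$ matrices of determinant one are symplectic, is also used in \cite{AGT}. Iteration spoils the ellipticity, so we then bring the coefficients back to the identity, at a cost independent of the number of iterations. No Aleksandrov or Krylov--Safonov estimate is needed.

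Section \ref{sec:pre} collects the facts we use about diffusions and periodic operators. Section \ref{sec:lem} contains the constructions in $\Hone$; the main one is Lemma \ref{cell}, and they are combined in Lemma \ref{cycle}. In Section \ref{sec:ins} we insert these periodic matrices into an operator structured on general fields. The theorems are proved in Section \ref{sec:con}.

\section{Preliminaries}\label{sec:pre}

Let $X_1,X_2$ be smooth vector fields in $\R^n$. To exclude explosion we assume throughout that there is a smooth $V\ge1$ with
\begin{equation}\label{growth}
V(z)\to\infty\ \text{ as }|z|\to\infty,\qquad |X_iX_jV|\le CV .
\end{equation}
This holds for fields that are bounded with their first derivatives, with $V=1+|z|^2$. It also holds in Carnot groups, with $V-1$ a homogeneous polynomial positive away from the origin.

A solution of the martingale problem for $\Lop_A$ from $z$ is a probability on $C([0,\infty);\R^n)$ under which the coordinate process satisfies $Z_0=z$ and
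\[
f(Z_t)-\int_0^t\Lop_Af(Z_s)\,ds
\]
is a martingale for every $f\in C_c^\infty(\R^n)$. We recall the following from \cite{SV}. If $A$ is smooth, bounded and positive definite, there is exactly one solution $P^A_z$, and these form a strong Markov family, weakly continuous in $z$. The laws $P_z^A$ are tight when $z$ and $\sup|A|$ stay bounded. For such $A$ set
\[
\nu_z^A(F)=\EE_z^A\int_0^\infty e^{-s}\,1_F(Z_s)\,ds,\qquad \mathfrak m(A,F)=\sup_z\nu_z^A(F).
\]
Since $\int(f-\Lop_Af)\,d\nu_z^A=f(z)$, we have
\begin{equation}\label{dynkin}
\Big|\int\Lop_Af\,d\nu_z^A\Big|\le2\sup|f|,\qquad f\in C_c^\infty(\R^n).
\end{equation}

For smooth, uniformly bounded coefficients we write $A_j\leadsto A$ if $P_{z_j}^{A_j}\to P_z^A$ weakly whenever $z_j\to z$. In that case the Prokhorov distance between $P_z^{A_j}$ and $P_z^A$ tends to zero locally uniformly in $z$. Moreover, for every non-increasing sequence of compact sets $F_j$,
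\begin{equation}\label{usc}
\limsup_j \mathfrak m(A_j,F_j)\le \mathfrak m\Big(A,\bigcap_jF_j\Big).
\end{equation}
Indeed, by the strong Markov property the supremum defining $\mathfrak m(A_j,F_j)$ may be taken over $z\in F_j$. One then extracts a convergent sequence of almost maximizing points and applies the portmanteau theorem.

For positive definite $2\times2$ matrices let
\[
d(A,B)=\log\frac{\lambda_{\max}(A^{-1}B)}{\lambda_{\min}(A^{-1}B)} .
\]
This is a distance on matrices modulo positive multiples, invariant under $A\mapsto gAg^T$ for $g\in GL_2(\R)$. By simultaneous diagonalization, two pairs at the same distance are related by such a congruence, up to multiples. Also
\begin{equation}\label{segment}
d\big(A,A+s(B-A)\big)\le d(A,B),\qquad 0\le s\le1 .
\end{equation}
We write $A:B=\tr(AB)$ and $E=\diag(1,-1)$, and let $\mathcal D$ be the set of positive definite matrices of trace $2$.

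The group $\Hone$ is $\R^2\times\R$ with the law
\[
(x,t)\circ(x',t')=\big(x+x',\,t+t'+\tfrac12(x_1x_2'-x_2x_1')\big)
\]
and the left invariant fields
\[
Y_1=\partial_{x_1}-\tfrac12x_2\partial_t,\qquad Y_2=\partial_{x_2}+\tfrac12x_1\partial_t,\qquad T=[Y_1,Y_2]=\partial_t .
\]
Put $D^2\psi=\big(\frac12(Y_iY_j+Y_jY_i)\psi\big)_{i,j}$ and $\Hop_a\psi=a:D^2\psi$. Each $g\in GL_2(\R)$ gives an automorphism $\alpha_g(x,t)=(gx,t\det g)$, and $\delta_r=\alpha_{rI}$ are the dilations. By a lattice we mean the image under some $\alpha_g$ of the subgroup $\Gamma_0=\Z^2\times\frac12\Z$. A function is periodic if it is invariant under left translations by a given lattice $\Gamma$. All left invariant derivatives of a smooth periodic function are periodic, hence bounded.

A \emph{cell} is a smooth periodic map $a$ from $\Hone$ to the positive definite matrices. On the compact manifold $\Gamma\backslash\Hone$ the operator $\Hop_a$ is subelliptic \cite{Ho}, so it has compact resolvent and index zero. Its kernel consists of the constants, by the strong maximum principle \cite{Bo}. Therefore its diffusion has a unique invariant probability $\mu_a$, and for each smooth periodic $\zeta$ there is a smooth periodic $\psi$ with
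\begin{equation}\label{corrector}
\Hop_a\psi=\zeta-\int\zeta\,d\mu_a .
\end{equation}
By \eqref{corrector}, $\mu_a$ is the only probability annihilating the range of $\Hop_a$. The homogenized matrix is $\bar a=\int a\,d\mu_a$. We need four properties.

\begin{itemize}
\item[(P1)] If $a_j\to a$ uniformly, with a fixed lattice, then $\mu_{a_j}\to\mu_a$ weakly. Indeed, every limit point annihilates the range of $\Hop_a$.
\item[(P2)] If $\rho>0$ is smooth and periodic, then $\mu_{\rho a}$ is a multiple of $\rho^{-1}\mu_a$. Hence $\overline{\rho a}$ is a multiple of $\bar a$.
\item[(P3)] The cell $g\,(a\circ\alpha_g^{-1})\,g^T$ has homogenized matrix $g\bar ag^T$. This is because $D^2(\psi\circ\alpha_g)=g^T(D^2\psi\circ\alpha_g)\,g$.
\item[(P4)] If $a$ is a $1$-periodic function of $x_1$ alone and $a_{11}\equiv1$, then $\sum Y_iY_ja_{ij}=0$. Hence $\mu_a$ is the normalized Haar measure $\mu_I$, and $\bar a=\int_0^1a\,dx_1$.
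\end{itemize}

\begin{Definition}
A \emph{resolution} of a pair $(A,B)$ of constant positive definite matrices is a pair of cells $(a,b)$, with a common lattice, such that $\bar a$ is a multiple of $A$ and $\bar b$ is a multiple of $B$. It is \emph{normalized} if $a$ and $b$ take values in $\mathcal D$.
\end{Definition}

By (P2), any resolution can be normalized by multiplying $a$ and $b$ by positive functions. This changes neither the distances nor the commutation relations. A normalized resolution of $A,B\in\mathcal D$ satisfies $\bar a=A$ and $\bar b=B$.

\section{Main Lemmas}\label{sec:lem}

We start with the only step of the construction that depends on the relation $[Y_1,Y_2]=T$.

\begin{Lemma}\label{cell}
There are a cell $a$ with $\bar a=I$ and a smooth periodic function $\varphi$ such that the matrix $S=E+D^2\varphi$ satisfies $a:S=0$, $\det S<0$, and
\begin{equation}\label{gain}
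\int\sqrt{-\det(aS)}\;d\mu_a>1 .
\end{equation}
\end{Lemma}

\begin{proof}
We work on $\Gamma_0\backslash\Hone$, and $\|\cdot\|$ is the norm of $L^2(\mu_I)$. Put
\[
\Delta=Y_1^2+Y_2^2,\qquad \mathcal Q=Y_1^2-Y_2^2,\qquad \mathcal Q'=Y_1Y_2+Y_2Y_1,\qquad W=Y_1-iY_2 .
\]
Let $\kappa=4\pi$ and $\Theta_0=e^{i\kappa t-\kappa|x|^2/4}$, so that $W\Theta_0=0$. The classical theta series (compare \cite{Fo})
\[
\Theta(x,t)=\sum_{k\in\Z^2}\Theta_0\big((k,0)\circ(x,t)\big)
\]
is smooth and periodic, and it satisfies $\Theta(0)>0$, $W\Theta=0$ and $T\Theta=i\kappa\Theta$.

On functions with $T\psi=i\kappa\psi$ we have $\overline WW=\Delta+\kappa$ and $W\overline W=\Delta-\kappa$. Consequently
\[
\Delta\overline W\psi=\overline W(\Delta-2\kappa)\psi,\qquad \|\overline W\psi\|^2=\langle(\kappa-\Delta)\psi,\psi\rangle .
\]
Thus $\Theta$, $\overline W\Theta$, $\overline W^2\Theta$ are eigenfunctions of $-\Delta$ with eigenvalues $\kappa$, $3\kappa$, $5\kappa$, and $\|\overline W^2\Theta\|^2=8\kappa^2\|\Theta\|^2$. Since $W^2=\mathcal Q-i\mathcal Q'$ annihilates $\Theta$, we also have $\mathcal Q\Theta=i\mathcal Q'\Theta=\frac12\overline W^2\Theta$.

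Let $\phi=\operatorname{Re}\Theta$ and write
\[
D^2\phi=\begin{pmatrix}s_0+s_1&s_2\\ s_2&s_0-s_1\end{pmatrix},\qquad
s_0=\tfrac12\Delta\phi,\quad s_1=\tfrac12\mathcal Q\phi,\quad s_2=\tfrac12\mathcal Q'\phi .
\]
If $T\psi=i\kappa\psi$, then $\psi^2$ has mean zero, and so $\|\operatorname{Re}\psi\|^2=\frac12\|\psi\|^2$. The preceding relations therefore give
\begin{equation}\label{srel}
\|s_1\|^2=\|s_2\|^2=2\|s_0\|^2>0,\qquad \Delta s_1=-5\kappa s_1,\qquad \mathcal Qs_0=-\kappa s_1 .
\end{equation}

For small $\e>0$ define
\[
\varphi=\e\phi,\qquad a=I+\lambda E,\qquad \lambda=-\frac{\e s_0}{1+\e s_1}.
\]
Then $\det S<0$ and $a:S=2\e s_0+2\lambda(1+\e s_1)=0$. Hence
\[
\bar a:E=\int(a:S-\Hop_a\varphi)\,d\mu_a=0 .
\]
As $\bar a$ is diagonal with trace $2$, this means $\bar a=I$. Next,
\begin{align*}
\sqrt{-\det(aS)}&=\sqrt{1-\lambda^2}\,\sqrt{(1+\e s_1)^2+\e^2(s_2^2-s_0^2)}\\
&=1+\e s_1+\e^2\big(\tfrac12s_2^2-s_0^2\big)+O(\e^3).
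\end{align*}
By (P1), $\mu_a\to\mu_I$ as $\e\to0$. From $\int(\Delta s_1+\lambda\mathcal Qs_1)\,d\mu_a=0$, the symmetry of $\mathcal Q$ in $L^2(\mu_I)$, and \eqref{srel}, we get
\[
\int s_1\,d\mu_a=\frac1{5\kappa}\int\lambda\,\mathcal Qs_1\,d\mu_a
=-\frac\e{5\kappa}\int s_0\,\mathcal Qs_1\,d\mu_I+o(\e)=\frac\e5\|s_1\|^2+o(\e).
\]
The integral in \eqref{gain} is therefore
\[
1+\e^2\Big(\tfrac15\|s_1\|^2+\tfrac12\|s_2\|^2-\|s_0\|^2\Big)+o(\e^2)=1+\tfrac25\e^2\|s_0\|^2+o(\e^2),
\]
and it suffices to fix $\e$ small.
\end{proof}

Inequality \eqref{gain} allows us to replace two nearby constant matrices by two cells that are closer to each other at every point.

\begin{Lemma}\label{contract}
There are absolute constants $\eta\in(0,1)$, $R_0>0$ and $\delta_1>0$ such that every pair with $d(A,B)\le\delta_1$ has a resolution satisfying everywhere
\[
d(a,A)\le R_0,\qquad d(a,b)\le\eta\,d(A,B).
\]
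\end{Lemma}

\begin{proof}
Take $a$ and $S$ from Lemma \ref{cell}, and let $\omega=\sqrt{-\det(aS)}$ and $\gamma=\int\omega\,d\mu_a>1$. The matrix $aS$ has trace zero, so its eigenvalues are $\pm\omega$. For $0\le s<1$ put
\[
b_s=a+\frac s\omega\,aSa .
\]
The eigenvalues of $a^{-1}b_s$ are $1\pm s$. Hence $b_s$ is a cell, and at every point
\[
d(a,b_s)=\log\frac{1+s}{1-s}=2s+o(s).
\]
Moreover $b_s:S=2s\omega$. Since $\int\Hop_{b_s}\varphi\,d\mu_{b_s}=0$, property (P1) gives
\[
\bar b_s:E=\int b_s:S\,d\mu_{b_s}=2\gamma s+o(s),\qquad \bar b_s\to I\quad\text{as }s\to0 .
\]
The quotients of the diagonal entries of a positive definite matrix are at most the ratio of its eigenvalues. So $d(I,\bar b_s)\ge2\gamma s+o(s)$.

Fix $\eta\in(1/\gamma,1)$, and then $s_*>0$ such that $d(a,b_s)\le\eta\,d(I,\bar b_s)$ for $0\le s\le s_*$. By (P1), the function $s\mapsto d(I,\bar b_s)$ is continuous, so on $[0,s_*]$ it takes every value between $0$ and $\delta_1:=d(I,\bar b_{s_*})>0$. Given $(A,B)$, choose $s$ with $d(I,\bar b_s)=d(A,B)$. A congruence takes $(I,\bar b_s)$ to $(A,B)$, up to multiples, and (P3) gives the resolution, with $R_0=\max d(a,I)$.
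\end{proof}

After many applications of Lemma \ref{contract} the matrices may be far from $I$. The next two lemmas bring them back. It is essential that the factor lost in doing so does not depend on $d(A,I)$.

\begin{Lemma}\label{commute}
There are absolute constants $C_1$ and $\delta_2>0$ such that every pair with $d(A,B)\le\delta_2$ has a resolution satisfying everywhere
\[
ab=ba,\qquad d(a,A)\le\log3,\qquad d(a,b)\le C_1\,d(A,B).
\]
\end{Lemma}

\begin{proof}
Choose $g$ such that $gAg^T=I$ and $gg^T$ is a multiple of $M=\diag(1,\ell)$, with $0<\ell\le1$. Set
\[
E_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad E_2=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\]
If $\delta_2\le1$, then $gBg^T$ is a multiple of $I+v_1E_1+v_2E_2$ with $|v_i|\le2d(A,B)$. With $s=2\pi x_1$ define
\begin{gather*}
a=I+\tfrac14(E_1\cos s+E_2\sin s),\qquad \beta=8(v_1\cos s+v_2\sin s),\\
b=a+\beta\,(a-M).
\end{gather*}
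The eigenvalues of $a$ lie in $[\frac12,\frac32]$. Since $\|M\|\le1$, we have $\|b-a\|\le C\,d(A,B)$ with $C$ absolute. So for small $\delta_2$ the matrix $b$ is positive definite and $d(a,b)\le C_1d(A,B)$. We have $a_{11}=b_{11}=1$, and (P4) gives $\bar a=I$ and $\bar b=I+v_1E_1+v_2E_2$.

Now apply (P3) with $g^{-1}$, which takes $M$ to a multiple of $I$. In the resulting resolution of $(A,B)$ the matrix $b$ is at each point a linear combination of $a$ and $I$, so it commutes with $a$.
\end{proof}

\begin{Lemma}\label{return}
Suppose $AB=BA$ and $d(A,B)\le1/32$. There are a normalized resolution $(a,b)$ and a smooth periodic function $0\le\zeta\le1$ such that:
\begin{itemize}
\item[(i)] $d(a,I)\le d(A,I)+\log2$ everywhere;
\item[(ii)] wherever $a\ne b$, we have $a=I$, $\zeta=1$ and $d(a,b)\le32\,d(A,B)$;
\item[(iii)] the integrals of $\zeta$ against $\mu_a$, $\mu_b$ and $\mu_I$ are at most $3/4$.
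\end{itemize}
\end{Lemma}

\begin{proof}
After an orthogonal congruence, and up to multiples, we may assume
\[
A=\diag(1,\ell),\qquad B=\diag(1,\ell(1+v)),\qquad 0<\ell\le1,\quad |v|\le2d(A,B).
\]
Let $J=[0,\ell/4]\subset\R/\Z$. Choose smooth functions $c,\chi,\zeta$ on $\R/\Z$ with
\begin{alignat*}{3}
&c=1\text{ on }J,&\qquad&\ell/2\le c\le1,&\qquad&\textstyle\int c=\ell,\\
&\supp\chi\subset J,&&0\le\chi\le8,&&\textstyle\int\chi=\ell,\\
&\zeta=1\text{ on }J,&&0\le\zeta\le1,&&\textstyle\int\zeta\le3/10 .
\end{alignat*}
For $c$ one may take $c_0+(1-c_0)\rho$, where $0\le\rho\le1$, $\rho=1$ on $J$, $\int\rho\le\ell/2$, and $c_0=(\ell-\int\rho)/(1-\int\rho)$.

Regard these as functions of $x_1$, and put $a=\diag(1,c)$ and $b=\diag(1,c+v\chi)$. Since $|v\chi|\le\frac12$, both are cells, and by (P4) they form a resolution of $(A,B)$. Property (i) is clear. On $J$ we have $a=I$ and $d(a,b)=|\log(1+v\chi)|\le16|v|$, which gives (ii). Finally, the traces of $a$ and $b$ lie in $[1,\frac52]$. By (P2), after normalization the invariant measures have density at most $\frac52$ with respect to $\mu_I$. This gives (iii).
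\end{proof}

We now arrange these operations in a cycle. Fix $N$ with $32C_1\eta^N\le1$, and put
\[
\delta=\min\{\delta_1,\delta_2,1\},\qquad \mathcal K=\{A\in\mathcal D:\ d(A,I)\le NR_0+\log6+1\}.
\]
The set $\mathcal K$ is compact and convex, and the eigenvalue ratio of its elements is at most the absolute constant $\Lambda_0=6e^{NR_0+1}$. Define the following closed subsets of $\mathcal K\times\mathcal K$:
\begin{align*}
\mathcal S_i&=\{d(A,I)\le iR_0,\ \ d(A,B)\le\eta^i\delta\},\qquad 0\le i\le N,\\
\mathcal S_{N+1}&=\{AB=BA,\ \ d(A,I)\le NR_0+\log3,\ \ d(A,B)\le\delta/32\}.
\end{align*}
Let $q_i=1$ for $0\le i\le N$ and $q_{N+1}=3/4$. The indices of $\mathcal S_i$ and $q_i$ are read modulo $N+2$. By \eqref{segment},
\begin{equation}\label{star}
(A,B)\in\mathcal S_i\quad\Longrightarrow\quad\big(A,A+s(B-A)\big)\in\mathcal S_i,\qquad0\le s\le1 .
\end{equation}

\begin{Lemma}\label{cycle}
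For each $(A,B)\in\mathcal S_i$ there are $\mathcal K$-valued cells $a,b$ and a smooth function $0\le\zeta\le1$, periodic for a common lattice, such that:
\begin{itemize}
\item[(i)] $\bar a=A$ and $\bar b=B$;
\item[(ii)] on $\supp(a-b)$ we have $(a,b)\in\mathcal S_{i+1}$ and $\zeta=1$;
\item[(iii)] the integrals of $\zeta$ against $\mu_a$, $\mu_b$ and $\mu_I$ are at most $q_i$.
\end{itemize}
\end{Lemma}

\begin{proof}
For $i<N$ use Lemma \ref{contract}, and for $i=N$ use Lemma \ref{commute}; in both cases normalize the resolution and take $\zeta\equiv1$. For $i=N+1$ use Lemma \ref{return}. The required bounds follow from the triangle inequality and the choice of $N$.
\end{proof}

\section{Insertion of cells}\label{sec:ins}

In this section $X_1$, $X_2$ and $[X_1,X_2]$ are linearly independent at $z_0$. Near $z_0$ there is a smooth $1$-form $\vartheta$ with
\[
\vartheta(X_1)=\vartheta(X_2)=0,\qquad \vartheta([X_1,X_2])=1 .
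\]
By straightening $X_1$, we also find coordinates $w_1,\dots,w_n$ near $z_0$ with $X_1w_l=1$ for every $l$. Fix an open neighborhood $U$ of $z_0$ whose closure is a compact subset of the region where $\vartheta$ and $w$ are defined. Cubes, distances, $C^k$ norms and Lebesgue measure $|\cdot|$ in $U$ refer to these coordinates.

The first lemma shows that a diffusion spends little time near the faces of a grid.

\begin{Lemma}\label{grid}
For $0<r,\theta<1$ let $G$ be the set of points of $\overline U$ at which some $w_l$ is within $\theta r$ of $r\Z$. Then, for every smooth $A:\R^n\to\mathcal K$,
\[
\mathfrak m(A,G)+|G|\le C\theta ,
\]
with $C$ independent of $A$, $r$ and $\theta$.
\end{Lemma}

\begin{proof}
Fix a cutoff $\chi\ge0$, supported in the coordinate patch, with $\chi=1$ on $\overline U$. Consider a slab $\Sigma=\{|w_l-c|\le s\}\cap\overline U$. There is a smooth convex function $h$ with $h''=1$ on $[c-s,c+s]$ and $|h|+|h'|\le Cs$ on the range of $w_l$ in $\supp\chi$. Since $X_1w_l=1$, ellipticity gives
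\[
\Lop_A\big(\chi h(w_l)\big)\ge\chi\,h''(w_l)\sum a_{ij}X_iw_l\,X_jw_l-Cs\ge C^{-1}1_\Sigma-Cs .
\]
By \eqref{dynkin}, $\nu_z^A(\Sigma)\le Cs$. The set $G$ is the union of at most $C/r$ slabs with $s=\theta r$, and both bounds follow.
\end{proof}

The second lemma transplants periodic functions from $\Hone$ to a small cube. Their scale must be much smaller than the side of the cube, and much larger than its square.

\begin{Lemma}\label{chart}
For each cube $Q\subset U$ of side $r<1$ there is a smooth map $\pi_Q:Q\to\Hone$ with the following property. If $\psi$ is smooth and periodic, then $\psi_Q=r^3\,\psi\circ\pi_Q$ satisfies in $Q$
\[
|X_i\psi_Q|\le Cr^{3/2},\qquad \big|X_iX_j\psi_Q-(Y_iY_j\psi)\circ\pi_Q\big|\le Cr^{1/2},
\]
where $C$ depends on $\psi$ but not on $Q$.
\end{Lemma}

\begin{proof}
Let $p$ be the center of $Q$, $y=w-p$, and let $\sigma$ be the value of $d\vartheta$ at $p$. Then $\sigma(X_1(p),X_2(p))=-1$. Splitting the linear part of $\vartheta$ into its symmetric and antisymmetric parts, we obtain a quadratic polynomial $\tau$ with
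\[
\vartheta=d\tau+\tfrac12\sigma(y,\cdot)+O(|y|^2).
\]
Define the linear functions $x_1=\sigma(X_2(p),y)$ and $x_2=-\sigma(X_1(p),y)$. Then $X_ix_j=\delta_{ij}+O(|y|)$, and the equations $\vartheta(X_i)=0$ become
\[
X_1\tau=-\tfrac12x_2+O(|y|^2),\qquad X_2\tau=\tfrac12x_1+O(|y|^2).
\]
Let $\pi=(x_1,x_2,\tau)$. For any smooth $u$ on $\Hone$,
\begin{equation}\label{chain}
X_i(u\circ\pi)=\sum_j(X_ix_j)\,(Y_ju)\circ\pi+e_i\,(Tu)\circ\pi,
\end{equation}
where $e_i=X_i\tau+\frac12(x_2X_ix_1-x_1X_ix_2)$ vanishes to second order at $p$. So $e_i=O(r^2)$ and $X_ke_i=O(r)$ in $Q$, uniformly in $p$.

Put $h=r^{3/2}$, $\pi_Q=\delta_{1/h}\circ\pi$ and $u=h^2\psi\circ\delta_{1/h}$, so that $\psi_Q=u\circ\pi$. Then
\[
Y_ju=O(h),\quad Tu,\,Y_iY_ju=O(1),\quad Y_jTu=O(h^{-1}),\quad T^2u=O(h^{-2}).
\]
Formula \eqref{chain} gives $X_i\psi_Q=O(h+r^2)$. Applying it twice gives
\[
X_iX_j\psi_Q=(Y_iY_j\psi)\circ\pi_Q+O\big(h+r+r^2/h+r^4/h^2\big),
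\]
and the error is $O(r^{1/2})$.
\end{proof}

We say that two smooth maps $A,B:\R^n\to\mathcal K$ form a \emph{pair of type $i$} if $K=\supp(A-B)$ is a compact subset of $U$ and $(A,B)\in\mathcal S_i$ at each point of $K$. The next theorem passes from one type to the next, with an arbitrarily small change of the two diffusions. The proof uses correctors and perturbed test functions, as in \cite{BLP,Ev}.

\begin{Theorem}\label{insert}
Let $(A,B)$ be a pair of type $i$, and let $O$ be open with $K\subset O\subset U$. For every $\e>0$ there is a pair $(A',B')$ of type $i+1$, equal to $(A,B)$ outside $O$ and with $K'=\supp(A'-B')\subset O$, such that:
\begin{itemize}
\item[(i)] for every $f$ smooth near $\overline O$ there is $\phi\in C_c^\infty(O)$ with
\[
\sup|\phi|+\sup_z\int_O\big|\Lop_{A'}(f+\phi)-\Lop_Af\big|\,d\nu_z^{A'}\le\e\,\|f\|_{C^4(O)};
\]
\item[(ii)] $\mathfrak m(A',K')\le q_i\,\mathfrak m(A',\overline O)+\e$ and $|K'|\le q_i|O|+\e$.
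\end{itemize}
The same statements hold with $B,B'$ in place of $A,A'$. Moreover $A'\leadsto A$ and $B'\leadsto B$ as $\e\to0$.
\end{Theorem}

\begin{proof}
We choose three parameters, in the order $r_0$, $\theta$, $r$.

Take $r_0$ so small that the closed cubes of the grid of side $r_0$ which meet $K$ are contained in $O$. In each of these finitely many cubes choose a point $p\in K$, and apply Lemma \ref{cycle} to $(A(p),B(p))$, obtaining $a,b,\zeta$. Subdivide the cubes into cubes $Q$ of side $r$, where $r_0/r$ is an integer, and let each $Q$ inherit the data $p,a,b,\zeta$. Call their union $H$, and let $G$ be as in Lemma \ref{grid}. In each $Q$ take cutoffs $\chi_Q$ and $\tilde\chi_Q$, with values in $[0,1]$ and compact support in the interior of $Q$, such that
\[
\chi_Q=1\text{ on }\supp\tilde\chi_Q,\qquad \tilde\chi_Q=1\text{ on }Q\setminus G,\qquad |\partial^k\tilde\chi_Q|\le C(\theta r)^{-k}\ \ (k=1,2).
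\]
Outside $H$ set $A'=B'=A$; recall that $A=B$ there. In $Q$ set
\[
A'=(1-\chi_Q)A+\chi_Q\,a\circ\pi_Q,\qquad B'=A'+\tilde\chi_Q\,(b-a)\circ\pi_Q .
\]
These maps are smooth and take values in $\mathcal K$. On $\supp\tilde\chi_Q$ we have $A'=a\circ\pi_Q$. So Lemma \ref{cycle}(ii) and \eqref{star} show that $(A',B')$ is of type $i+1$, and that $\zeta\circ\pi_Q=1$ on $K'\cap Q$. On $Q\setminus G$ we have $A'=a\circ\pi_Q$ and $B'=b\circ\pi_Q$.

We prove (i) and (ii) for $A'$; for $B'$ replace $a$ by $b$. Below, $C$ is independent of the three parameters, $C'$ may depend on the chosen cells but not on $\theta$ or $r$, and $o(1)$ refers to $r\to0$ with $r_0$ and $\theta$ fixed.

For (i) we may assume $\|f\|_{C^4(O)}=1$. By \eqref{corrector}, solve $\Hop_a\psi^{jk}=\bar a_{jk}-a_{jk}$, and put
\[
\phi=\sum_Q\tilde\chi_Q\sum_{j,k}\psi^{jk}_Q\,X_jX_kf .
\]
Then $\sup|\phi|\le C'r^3$. By Lemma \ref{chart}, in $\Lop_{A'}\phi$ all terms in which a derivative falls on $\tilde\chi_Q$ or on $X_jX_kf$ are $o(1)$. Therefore $\Lop_{A'}\phi$ is bounded by $C'+o(1)$, and on $Q\setminus G$
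\[
\Lop_{A'}(f+\phi)=\sum_{j,k}\bar a_{jk}X_jX_kf+o(1).
\]
Since $\bar a=A(p)$ and $|A(p)-A|\le Cr_0$ in $Q$, we conclude that in $O$
\[
\big|\Lop_{A'}(f+\phi)-\Lop_Af\big|\le Cr_0+C'1_G+o(1).
\]
By Lemma \ref{grid}, the left side of (i) is at most $Cr_0+C'\theta+o(1)$.

For (ii), solve $\Hop_a\psi=\zeta-\int\zeta\,d\mu_a$ and put $\Psi=\sum_Q\tilde\chi_Q\psi_Q$. As before, $\Lop_{A'}\Psi$ is bounded by $C'+o(1)$, and it equals $\zeta\circ\pi_Q-\int\zeta\,d\mu_a+o(1)$ on $Q\setminus G$. By Lemma \ref{cycle}(iii),
\begin{equation}\label{alive}
1_{K'}\le\big(q_i+o(1)\big)1_O+\Lop_{A'}\Psi+C'1_G .
\end{equation}
We integrate against $\nu_z^{A'}$ and use \eqref{dynkin}, Lemma \ref{grid} and $\sup|\Psi|\le C'r^3$. This gives
\[
\nu_z^{A'}(K')\le q_i\,\nu_z^{A'}(O)+C'\theta+o(1).
\]
If instead we solve $\Hop_I\psi=\zeta-\int\zeta\,d\mu_I$, then \eqref{alive} holds with $\Lop_I$ in place of $\Lop_{A'}$. Integration by parts gives $|\int\Lop_I\Psi\,dw|\le C\sup|\Psi|$, and hence $|K'|\le q_i|O|+C'\theta+o(1)$. Choosing $r_0$, then $\theta$, then $r$ small proves (i) and (ii).

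Finally, let $\e\to0$ and $z'\to z$. The laws $P_{z'}^{A'}$ are tight. For $f\in C_c^\infty(\R^n)$, the process
\[
(f+\phi)(Z_t)-\int_0^t\Lop_{A'}(f+\phi)(Z_s)\,ds
\]
is a $P_{z'}^{A'}$-martingale. By (i), it differs from $f(Z_t)-\int_0^t\Lop_Af(Z_s)\,ds$ by at most $e^t\e\|f\|_{C^4(O)}$ in $L^1$. The latter is a bounded continuous function of the path. So every limit law solves the martingale problem for $\Lop_A$ from $z$, and therefore equals $P_z^A$.
\end{proof}

\section{Conclusions and non-uniqueness}\label{sec:con}

We obtain the counterexample by iterating Theorem \ref{insert}.

\begin{Theorem}\label{main}
Let $X_1,X_2$ be smooth vector fields in $\R^n$ satisfying \eqref{growth}, and suppose that $X_1,X_2,[X_1,X_2]$ are linearly independent at $z_0$. For every neighborhood $U$ of $z_0$ there are a compact null set $F\subset U$ and a Borel map $A:\R^n\to\mathcal D$ such that:
\begin{itemize}
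\item[(i)] the ratio of the eigenvalues of $A$ is at most the absolute constant $\Lambda_0$;
\item[(ii)] $A$ is smooth outside $F$, and $A=I$ outside $U$;
\item[(iii)] the martingale problem for $\Lop_A$ has two strong Markov families of solutions $(P_z)$ and $(\widetilde P_z)$, both weakly continuous in $z$, with $P_z\ne\widetilde P_z$ for all $z$ near $z_0$.
\end{itemize}
Both processes spend zero time in $F$. Each is the limit in law of diffusions with smooth $\mathcal K$-valued coefficients converging to $A$ at every point outside $F$.
\end{Theorem}

\begin{proof}
Shrink $U$ so that it is as in Section \ref{sec:ins}. Let $O_0=U$, $A_0=I$ and $B_0=I+s\chi E$, where $0\le\chi\in C_c^\infty(U)$ and $\chi(z_0)=1$. For small $s>0$ this is a pair of type $0$. The operators $\Lop_{A_0}$ and $\Lop_{B_0}$ differ at $z_0$, so the Prokhorov distance $\gamma$ between $P_{z_0}^{A_0}$ and $P_{z_0}^{B_0}$ is positive.

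Suppose we have a pair $(A_k,B_k)$ of type $k$ and an open set $O_k$ containing $K_k=\supp(A_k-B_k)$. Put
\[
m_k=\max\big\{\mathfrak m(A_k,\overline{O_k}),\ \mathfrak m(B_k,\overline{O_k}),\ |O_k|\big\}.
\]
Let $(A_{k+1},B_{k+1})$ be given by Theorem \ref{insert} with $O=O_k$ and $\e\le2^{-k}$. By the last assertion of that theorem and \eqref{usc}, we can take $\e$ so small that the following hold, together with their analogues for $B$:
\begin{itemize}
\item[(a)] the distance between $P_z^{A_{k+1}}$ and $P_z^{A_k}$ is at most $2^{-k-3}\gamma$ whenever $|z-z_0|\le k$;
\item[(b)] $\mathfrak m(A_{k+1},\overline{O_l})\le \mathfrak m(A_k,\overline{O_l})+2^{-k}$ for all $l\le k$.
\end{itemize}
By Theorem \ref{insert}(ii) and (b), the quantities $\mathfrak m(A_{k+1},K_{k+1})$, $\mathfrak m(B_{k+1},K_{k+1})$ and $|K_{k+1}|$ are at most $q_km_k+2\cdot2^{-k}$. Using \eqref{usc} with fixed coefficients, choose an open set $O_{k+1}$ with $K_{k+1}\subset O_{k+1}\Subset O_k$ and
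\[
m_{k+1}\le q_km_k+3\cdot2^{-k}.
\]
This completes the induction. Since $q_k\le1$ always, and $q_k=3/4$ once in every $N+2$ steps, we have $m_k\to0$.

The set $F=\bigcap_kO_k=\bigcap_k\overline{O_k}$ is compact and null. Outside $O_k$ we have $A_l=B_l=A_k$ for all $l\ge k$. Let $A$ be the common limit of the two sequences outside $F$, and let $A=I$ on $F$. Then (i) and (ii) hold, and $A=A_k$ outside $O_k$.

By (a), the laws $P_z^{A_k}$ and $P_z^{B_k}$ converge, locally uniformly in $z$, to laws $P_z$ and $\widetilde P_z$ that are continuous in $z$. The distance between $P_{z_0}$ and $\widetilde P_{z_0}$ is at least $\gamma/2$, so the two families differ near $z_0$. If continuous functions $f_k$ converge boundedly and locally uniformly to $f$, then $\EE_z^{A_k}f_k(Z_t)$ converges in the same way to the $P_z$-expectation of $f(Z_t)$. Hence the Markov property passes to the limit. Continuity in $z$ then gives the strong Markov property.

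It remains to verify that $P_z$ solves the martingale problem; the argument for $\widetilde P_z$ is the same. Let $\nu_z$ be its discounted occupation measure. By (b), and because $O_k$ is open,
\begin{equation}\label{small}
\nu_z^{A_l}(O_k)\le m_k+2^{1-k}\quad(l\ge k),\qquad \nu_z(O_k)\le m_k+2^{1-k}.
\end{equation}
In particular $\nu_z(F)=0$. Take $f\in C_c^\infty(\R^n)$, times $t'<t$, and a continuous function $\Phi$ of the path up to time $t'$, with $|\Phi|\le1$. Set
\[
\Xi_k=\Phi\cdot\Big(f(Z_t)-f(Z_{t'})-\int_{t'}^t\Lop_{A_k}f(Z_u)\,du\Big).
\]
This is a bounded continuous function of the path. For $l\ge k$, the functions $\Lop_{A_l}f$, $\Lop_{A_k}f$ and $\Lop_Af$ are uniformly bounded and agree outside $O_k$. Since $\EE_z^{A_l}\Xi_l=0$, \eqref{small} gives
\[
|\EE_z^{A_l}\Xi_k|\le C_fe^t(m_k+2^{1-k}).
\]
Letting $l\to\infty$, we get the same bound under $P_z$. By \eqref{small} again, replacing $\Lop_{A_k}f$ by $\Lop_Af$ changes the $P_z$-expectation by at most the same amount. Letting $k\to\infty$ proves the martingale property.
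\end{proof}

Together with Krylov's theorem, this describes all the fields of planes for which weak uniqueness holds.

\begin{Theorem}\label{frob}
Let $X_1,X_2$ be smooth, pointwise linearly independent vector fields in $\R^n$ satisfying \eqref{growth}. Weak uniqueness holds for $\Lop_A$, for every bounded, uniformly positive definite Borel matrix $A$, if and only if $[X_1,X_2]$ lies in the span of $X_1$ and $X_2$ at every point.
\end{Theorem}

\begin{proof}
Necessity is Theorem \ref{main}. For sufficiency, take a Frobenius chart $(y,y')\in\R^2\times\R^{n-2}$ in which $X_iy'=0$. Then $\Lop_A$ annihilates every function of $y'$, so $y'$ is constant along any solution until it leaves the chart. Until that time, $y$ solves a planar martingale problem with bounded Borel drift and bounded, uniformly elliptic Borel diffusion matrix. Such a problem has a unique solution, by \cite{Kr} and Girsanov's theorem. The localization principle for martingale problems \cite[Section 6.6]{SV} finishes the proof.
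\end{proof}

\begin{Corollary}\label{carnot}
Let $X_1,\dots,X_m$ be a basis of the first layer of a Carnot group $\mathbb G$. Weak uniqueness holds for \eqref{op}, for every bounded, uniformly positive definite Borel matrix $A$, if and only if $\mathbb G=\R$ or $\mathbb G=\R^2$.
\end{Corollary}

\begin{proof}
Uniqueness in $\R$ is classical \cite{SV}, and in $\R^2$ it is the theorem of \cite{Kr}. If $m=2$ and $\mathbb G$ is not abelian, Theorem \ref{main} applies. If $m\ge3$, then by \cite{Na} there is a uniformly elliptic Borel matrix $A(x)$ on $\R^m$ whose martingale problem has two solutions from some point. Regard $A$ as a function on $\mathbb G$ depending only on the first layer coordinates. Each solution $\xi$ lifts, through the Stratonovich equation $dZ=\sum X_i(Z)\circ d\xi_i$, to a solution for $\Lop_A$ whose projection is $\xi$. The two lifts therefore have different laws.
\end{proof}

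We finish with the Dirichlet problem in $\Hone$. Here $X_i=Y_i$, and
\[
\Omega=\{|x|^4+t^2<1\},\qquad g=x_1^2-x_2^2 .
\]

\begin{Theorem}\label{dir}
There are smooth maps $A_k,B_k:\Hone\to\mathcal K$, converging almost everywhere to the same matrix $A$, such that the solutions $u_k,v_k\in C^\infty(\Omega)\cap C(\overline\Omega)$ of
\[
\Lop_{A_k}u_k=\Lop_{B_k}v_k=0\ \text{ in }\Omega,\qquad u_k=v_k=g\ \text{ on }\partial\Omega,
\]
converge uniformly on $\overline\Omega$ to functions $u$ and $v$ with $u(0)<v(0)$.
\end{Theorem}

\begin{proof}
Let $\tau$ be the exit time from $\Omega$, and let $A:\Hone\to\mathcal K$ be smooth for the moment. Since $\Lop_A|x|^2=4$, we have $\EE_z^A\tau\le1/4$. The function $\EE_z^Ag(Z_\tau)$ is a smooth solution in $\Omega$; see \cite{Bo,Ho}. It attains its boundary values continuously, because $\Omega$ is strictly convex and $\Lop_A$ annihilates affine functions, which therefore serve as barriers. For bounded Borel $h\ge0$, the resolvent identity for the killed process gives
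\begin{equation}\label{green}
\EE_z^A\int_0^\tau h(Z_s)\,ds\le\big(1+\EE_z^A\tau\big)\sup_{z'}\int h\,d\nu_{z'}^A\le2\sup_{z'}\int h\,d\nu_{z'}^A .
\end{equation}

Carry out the construction of Theorem \ref{main} with $z_0=0$ and $U\Subset\Omega$. We have $\Lop_{A_0}g=0$ and $\Lop_{B_0}g=4s\chi$. Hence $u_0(0)=0$ and $\gamma':=v_0(0)>0$.

At step $k$, apply Theorem \ref{insert}(i) with $f=u_k$. The function $u_k+\phi$ equals $g$ on $\partial\Omega$, and $\Lop_{A_{k+1}}(u_k+\phi)=0$ in $\Omega\setminus O_k$. By Dynkin's formula and \eqref{green},
\[
\sup_\Omega|u_{k+1}-u_k|\le2\e\,\|u_k\|_{C^4(O_k)},
\]
and likewise for $v_k$. The functions $u_k$ and $v_k$ are fixed before $\e$ is chosen, so we may also require both differences to be at most $2^{-k-3}\gamma'$. Then the two sequences converge uniformly, and $v(0)-u(0)\ge\gamma'/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGT} F. Abedin, C. E. Guti\'errez and G. Tralli, \emph{Harnack's inequality for a class of non-divergent equations in the Heisenberg group}, arXiv:1705.10856.

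\bibitem{BLP} A. Bensoussan, J.-L. Lions and G. Papanicolaou, \emph{Asymptotic Analysis for Periodic Structures}, North-Holland, 1978.

\bibitem{Bo} J.-M. Bony, \emph{Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es}, Ann. Inst. Fourier \textbf{19} (1969), 277--304.

\bibitem{BB} M. Bramanti and L. Brandolini, \emph{$L^p$ estimates for nonvariational hypoelliptic operators with VMO coefficients}, Trans. Amer. Math. Soc. \textbf{352} (2000), 781--822.

\bibitem{CEF} M. C. Cerutti, L. Escauriaza and E. B. Fabes, \emph{Uniqueness in the Dirichlet problem for some elliptic operators with discontinuous coefficients}, Ann. Mat. Pura Appl. \textbf{163} (1993), 161--180.

\bibitem{DM} A. Domokos and J. J. Manfredi, \emph{Subelliptic Cordes estimates}, Proc. Amer. Math. Soc. \textbf{133} (2005), 1047--1056.

\bibitem{Ev} L. C. Evans, \emph{The perturbed test function method for viscosity solutions of nonlinear PDE}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{111} (1989), 359--375.

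\bibitem{Fo} G. B. Folland, \emph{Compact Heisenberg manifolds as CR manifolds}, J. Geom. Anal. \textbf{14} (2004), 521--532.

\bibitem{GM} C. E. Guti\'errez and A. Montanari, \emph{Maximum and comparison principles for convex functions on the Heisenberg group}, Comm. Partial Differential Equations \textbf{29} (2004), 1305--1334.

\bibitem{Ho} L. H\"ormander, \emph{Hypoelliptic second order differential equations}, Acta Math. \textbf{119} (1967), 147--171.

\bibitem{Kr} N. V. Krylov, \emph{On It\^o's stochastic integral equations}, Theory Probab. Appl. \textbf{14} (1969), 330--336.

\bibitem{Na} N. Nadirashvili, \emph{Nonuniqueness in the martingale problem and the Dirichlet problem for uniformly elliptic operators}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{24} (1997), 537--549.

\bibitem{Sa} M. V. Safonov, \emph{Nonuniqueness for second-order elliptic equations with measurable coefficients}, SIAM J. Math. Anal. \textbf{30} (1999), 879--895.

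\bibitem{SV} D. W. Stroock and S. R. S. Varadhan, \emph{Multidimensional Diffusion Processes}, Springer, 1979.

\end{thebibliography}

\end{document}
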